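# A short proof of Chan's theorem on first extensions for graded Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** K. Y. Chan expressed first extensions between simple modules of a graded Hecke algebra in terms of the radical and Jantzen filtrations of standard modules. We give a short proof from the defining relations, using only linear algebra and textbook facts about finite reflection groups. The proof works for all complex parameters and all finite root systems.

## 1. The theorem

### Notation

Let $R$ be a reduced root system, not necessarily crystallographic, spanning a real vector space $V_0$. Let $\Pi$ be a set of simple roots, $W$ the reflection group, $V=\mathbb C\otimes V_0$, and $V^\vee$ the dual of $V$. For $\mu,\nu\in V_0^\vee$, write $\mu\le\nu$ if $\nu-\mu$ is a nonnegative combination of simple coroots.

Let $k:\Pi\to\mathbb C$ take equal values on $W$-conjugate roots. The graded Hecke algebra $\mathbb H$ is generated by $\mathbb C[W]=\bigoplus_w\mathbb Ct_w$ and $S(V)$, with relations
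$$t_{s_\alpha}v-s_\alpha(v)t_{s_\alpha}=k_\alpha\langle v,\alpha^\vee\rangle\qquad(\alpha\in\Pi,\ v\in V).$$
All modules below are finite-dimensional. This restriction does not affect $\operatorname{Ext}^1$. Weights are taken with respect to $S(V)$.

For $J\subset\Pi$, let $W_J$ be the parabolic subgroup and $W^J=\{w:w(J)\subset R^+\}$ the set of minimal coset representatives. Put
$$V_J^\perp=\{v\in V:\langle v,J^\vee\rangle=0\},\qquad \mathfrak a_J=\{\eta\in V^\vee:\eta(J)=0\}.$$
The subalgebra generated by $W_J$ and $V$ is $\mathbb H_J=\mathbb H_J^{ss}\otimes S(V_J^\perp)$, where $\mathbb H_J^{ss}$ is generated by $W_J$ and $J$.

Let $\nu\in V_0^\vee$ be dominant, and let $J=J(\nu)=\{\alpha\in\Pi:\nu(\alpha)=0\}$. An $\mathbb H_J$-module $M$ has **type $\nu$** if every weight $\gamma$ of $M$ satisfies
$$\operatorname{Re}\gamma\in\nu-\sum_{\alpha\in J}\mathbb R_{\ge0}\,\alpha^\vee .$$
Put $I(M)=\mathbb H\otimes_{\mathbb H_J}M$. The Langlands data are the pairs $(J(\nu),U)$ with $U$ simple of type $\nu$. For such $U$, the standard module $I(U)$ has a unique maximal submodule $N(U)$, as we recheck in §2. We put $L(U)=I(U)/N(U)$.

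### The Jantzen filtration

We recall the definitions of [Ch, §§4–5]. Let $w_0$ and $w_{0,J}$ be the longest elements of $W$ and $W_J$. Put $d=w_{0,J}w_0$ and $J'=d^{-1}(J)\subset\Pi$. Then $d$ is the unique longest element of $W^{J'}$.

Let $M'$ be the space $M$, made into an $\mathbb H_{J'}$-module by letting $v$ and $t_w$ act as $d(v)$ and $t_{dwd^{-1}}$. Put $I'(M)=\mathbb H\otimes_{\mathbb H_{J'}}M'$. For a reduced expression $d=s_{\alpha_r}\cdots s_{\alpha_1}$, put
$$\tau=(t_{s_{\alpha_r}}\alpha_r-k_{\alpha_r})\cdots(t_{s_{\alpha_1}}\alpha_1-k_{\alpha_1}),\qquad q=\prod_{\alpha>0,\ d(\alpha)<0}\alpha .$$

For $a\in\mathfrak a_J$, let $U_a$ be $U$ with the action of each $v\in V$ shifted by the scalar $a(v)$. For each factor $\alpha$ of $q$, the root $d(\alpha)$ lies outside the span of $J$. So $q$ is invertible on $(U_a)'$ for generic $a$. Chan's intertwining operator is
$$\Delta_a:I(U_a)\to I'(U_a),\qquad t_w\otimes u\mapsto t_w\tau\otimes q^{-1}u\quad(w\in W^J).$$
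The underlying spaces $\bigoplus_{w\in W^J}t_w\otimes U$ and $\bigoplus_{w\in W^{J'}}t_w\otimes U$ do not depend on $a$. The matrix of $\Delta_a$ is rational in $a$, and Lemma 3 shows that it is regular at $0$. For $\eta\in\mathfrak a_J$ and a variable $z$, define
$$\mathrm{JF}^i_\eta=\{x(0):\ x(z)\in I(U)[z],\ \ \Delta_{z\eta}\,x(z)\equiv0 \bmod z^i\},$$
$$V^\perp_{\rm bad}(J,U)=\{\eta\in\mathfrak a_J:\ \mathrm{JF}^1_\eta=\mathrm{JF}^2_\eta\}.$$

**Theorem.** *For $i=1,2$, let $U_i$ be simple of type $\nu_i$. Put $X=L(U_1)$ and $Y=L(U_2)$.*

1. *If $\nu_2<\nu_1$, then $\operatorname{Ext}^1_{\mathbb H}(X,Y)\cong\operatorname{Hom}_{\mathbb H}(N(U_1),Y)$.*
2. *If $\nu_1<\nu_2$, then $\operatorname{Ext}^1_{\mathbb H}(X,Y)\cong\operatorname{Ext}^1_{\mathbb H}(Y,X)\cong\operatorname{Hom}_{\mathbb H}(N(U_2),X)$.*
3. *If $\nu_1$ and $\nu_2$ are incomparable, then $\operatorname{Ext}^1_{\mathbb H}(X,Y)=0$.*
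4. *Suppose that $\nu_1=\nu_2$ and $\operatorname{Ext}^1_{\mathbb H_J^{ss}}(U_1,U_2)=0$, where $J=J(\nu_1)$.*
   - *(a) If $U_1\not\cong U_2$, then $\operatorname{Ext}^1_{\mathbb H}(X,Y)=0$.*
   - *(b) If $U_1\cong U_2$, then $\operatorname{Ext}^1_{\mathbb H}(X,Y)\cong V^\perp_{\rm bad}(J,U_1)$.*

### Previous work

This is the main theorem of Chan [Ch, Theorem 7.1], proved there for graded Hecke algebras obtained from extended affine Hecke algebras. I know of no other proof.

Chan derives part (2) from the self-duality of simple modules. He obtains self-duality from Lusztig's reduction theorems [Lu] and the geometric theorem of Evens and Mirković that weights determine simple modules [EM]. For recent results on determination by weights, see Mackie [Ma].

Ciubotaru [Ci] has recently proved the Jantzen conjecture, by geometric methods, for equal parameters and real central character. That theorem concerns dominant directions $\eta$, whereas part (4) involves all directions. We use none of these results.

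### What is new

The contribution is the proof. One exact functor reduces part (4) to a dimension count, and the main ingredients of [Ch] are replaced as follows.

| Step | In [Ch] | Here |
|---|---|---|
| Vanishing | Central characters, Langlands classification for a Levi subalgebra, Langlands' geometric lemmas | A weight inequality (Lemma 1) |
| Regularity of $\Delta_a$ | Inductive construction of weight vectors (§4 and Appendix B) | Cramer's rule (Lemma 3) |
| Link with the Jantzen filtration | Jantzen filtrations of generalized standard modules and a structure theorem for their quotients (§§5–6) | The kernel of $\Delta_{z\eta}$ modulo $z^2$ (§5) |
| Self-duality | [EM] and Lusztig's reduction theorems | A trace computation (Lemma 4) |

The proof also removes Chan's restriction on $\mathbb H$. In addition, Lemma 2(b) describes $\operatorname{Ext}^1_{\mathbb H}(X,Y)$ for $\nu_1=\nu_2$ without the vanishing hypothesis in (4).

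Several ideas are borrowed. From [Ch] we keep the long exact sequence, the reduction of (2) to self-duality, and the use of first-order deformations of $U$. The estimates in Lemma 1 are of the kind used in the Langlands classification [Ev, KR]. The functor $L$ of §2 follows the pattern of intermediate extension; compare [FP, §4]. The reduction in Lemma 4 is the one used by Ciubotaru and He [CH] to span the cocenter of $\mathbb H$.

### Facts used without proof

**(F1)** The PBW property [Lu]: $\mathbb H=\bigoplus_w t_wS(V)$. By the defining relations,
$$f\,t_w\in t_w\,w^{-1}(f)+\sum_{\ell(y)<\ell(w)}t_yS(V)\qquad(f\in S(V)),$$
and the filtration by polynomial degree has associated graded algebra $\mathbb C[W]\ltimes S(V)$.

**(F2)** The basic theory of finite reflection groups [Hu, Chapter 1]. In particular:

- For dominant $\nu$ we have $w\nu\le\nu$, with equality exactly when $w\in W_{J(\nu)}$.
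- For a $W$-invariant inner product $(\ ,\ )$, distinct simple coroots have nonpositive product.
- The pointwise stabilizer of a subspace is generated by reflections.

**(F3)** In a finite real reflection group, every element is conjugate to its inverse [GP, Corollary 3.2.14]. This is needed only for part (2).

## 2. An exact functor

Fix a dominant $\nu$ and put $J=J(\nu)$. Let $E$ be an $\mathbb H_J$-module, for example the restriction of an $\mathbb H$-module. Define
$$eE=e_\nu E=\bigoplus_{\operatorname{Re}\gamma\,\in\,\nu+\mathbb RJ^\vee}E_\gamma ,$$
where $E_\gamma$ is the generalized weight space. The condition on $\gamma$ depends only on its restriction to $V_J^\perp$, which is central in $\mathbb H_J$. Hence $e$ is an exact functor to $\mathbb H_J$-modules. If $M$ has type $\nu$, then $eM=M$.

Let $p:I'(M)=\bigoplus_{w\in W^{J'}}t_w\otimes M'\to M$ be the map taking the coefficient of $t_d$.

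**Lemma 1.** *Let $M$ have type $\nu$.*

- *(a) $eI(M)=1\otimes M$.*
- *(b) The map $p$ is $\mathbb H_J$-linear and restricts to an isomorphism $eI'(M)\to M$.*
- *(c) If $\mu$ is dominant and $e_\mu I(M)\ne0$, then $\mu\le\nu$.*

*Proof.* Order $W^J$ by length. By (F1), $S(V)$ acts block triangularly on $I(M)=\bigoplus_{w\in W^J}t_w\otimes M$. The block of $w$ has weights $w\gamma$, with $\gamma$ a weight of $M$. Since $w(J)\subset R^+$,
$$\operatorname{Re}w\gamma\ \le\ w\nu\ \le\ \nu. \tag{2.1}$$

(a) Suppose $\nu-\operatorname{Re}w\gamma\in\mathbb RJ^\vee$. By (2.1), $\nu-w\nu$ also lies in $\mathbb RJ^\vee$, so it is orthogonal to $\nu$. As $|w\nu|=|\nu|$, this forces $w\nu=\nu$. Hence $w\in W_J\cap W^J=\{1\}$.

(b) In $I'(M)$, the block of $w\in W^{J'}$ has weights $wd^{-1}\gamma$, and $wd^{-1}\in W^J$. By the proof of (a), only the block $w=d$ contributes to $eI'(M)$. This is the last block, so $p$ is $S(V)$-linear by (F1), and it is bijective on $eI'(M)$. The group $W$ permutes the summands $t_w\otimes M'$ as it permutes the cosets $wW_{J'}$. Since $W_J=dW_{J'}d^{-1}$, the definition of $M'$ shows that $p$ is also $W_J$-linear.

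(c) By (2.1), some element of $\mu+\mathbb RJ(\mu)^\vee$ is $\le\nu$. So $\nu-\mu=\xi_+-\xi_-$, where $\xi_\pm$ are nonnegative combinations of disjoint sets of simple coroots and $\xi_-\in\mathbb RJ(\mu)^\vee$. Then $(\xi_-,\mu)=0$ and $(\xi_-,\xi_+)\le0$, so
$$0\le(\xi_-,\nu)=(\xi_-,\nu-\mu)\le-|\xi_-|^2 .$$
Hence $\xi_-=0$. ∎

For any $M$ of type $\nu$, let $N(M)$ be the largest $\mathbb H$-submodule of $I(M)$ killed by $e$. It is the sum of all such submodules. Put $L(M)=I(M)/N(M)$. Then $L$ is a functor, and $eL(M)=M$ naturally.

If $U$ is simple, a submodule of $I(U)$ not killed by $e$ contains $1\otimes U$, so it equals $I(U)$. Thus $N(U)$ is the unique maximal submodule, in agreement with §1.

Frobenius reciprocity gives, for $M$ of type $\nu$ and any $\mathbb H$-module $E$,
$$\operatorname{Hom}_{\mathbb H}(I(M),E)=\operatorname{Hom}_{\mathbb H_J}(M,eE). \tag{2.2}$$

**Lemma 2.** *Let $X=L(U_1)$ and $Y=L(U_2)$, with $U_i$ simple of type $\nu_i$. Put $e=e_{\nu_1}$ and $J=J(\nu_1)$.*

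*(a) There is an exact sequence*
$$0\to\operatorname{Hom}_{\mathbb H}(N(U_1),Y)\to\operatorname{Ext}^1_{\mathbb H}(X,Y)\xrightarrow{\ e\ }\operatorname{Ext}^1_{\mathbb H_J}(U_1,eY).$$

*(b) If $\nu_1=\nu_2$, the last map is injective. Its image consists of the classes of the extensions $0\to U_2\to M\to U_1\to0$ such that*
$$\dim N(M)=\dim N(U_1)+\dim N(U_2). \tag{2.3}$$

*Proof.* (a) Since $Y$ is simple, every map $I(U_1)\to Y$ kills $N(U_1)$. The long exact sequence therefore gives
$$0\to\operatorname{Hom}_{\mathbb H}(N(U_1),Y)\to\operatorname{Ext}^1_{\mathbb H}(X,Y)\to\operatorname{Ext}^1_{\mathbb H}(I(U_1),Y).$$
An extension $0\to Y\to E\to X\to0$ lies in the kernel of the last map exactly when $I(U_1)\to X$ lifts to $E$. By (2.2), this happens exactly when $eE\to eX=U_1$ splits.

(b) The functor $e$ kills $N(U_1)$ but not the simple module $Y$. So $\operatorname{Hom}_{\mathbb H}(N(U_1),Y)=0$, which gives injectivity. Since $I$ is exact, (2.3) is equivalent to $\dim L(M)=\dim X+\dim Y$.

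Suppose this equality holds. Applying $L$ to $U_2\to M\to U_1$ gives a complex $Y\to L(M)\to X$, and applying $e$ returns the original sequence. So both maps are nonzero. As $X$ and $Y$ are simple, the first map is injective and the second is surjective. By the dimension equality, the complex is a short exact sequence. Its class maps to $[M]$.

Conversely, suppose $M=eE$ for an extension $E$ of $X$ by $Y$. By (2.2) there is a map $f:I(M)\to E$ such that $e(f)$ is the identity. Thus $e$ kills $\ker f$, $\operatorname{coker}f$ and $f(N(M))$. But $e$ kills no nonzero subquotient of $E$. Hence $f$ is onto with kernel $N(M)$, and $L(M)\cong E$ has the required dimension. ∎

## 3. The intertwining operator

Call an $\mathbb H$-map $\Delta:I(M)\to I'(M)$ **normalized** if $p\Delta(1\otimes m)=m$ for all $m\in M$.

**Lemma 3.** *Let $M$ and $U$ have type $\nu$, with $U$ simple.*

- *(a) A normalized map $\Delta:I(M)\to I'(M)$ has kernel $N(M)$.*
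- *(b) The operator $\Delta_a:I(U_a)\to I'(U_a)$ is regular at $a=0$. It is a normalized $\mathbb H$-map for all $a$ near $0$.*

*Proof.* (a) The map $\Delta$ is injective on $eI(M)=1\otimes M$, so $\ker\Delta\subset N(M)$. Conversely, put $Z=\Delta(N(M))$. Then $e$ kills $p(Z)\subset M=eM$, so $p(Z)=0$. But $Z$ is $W$-stable, and $W$ permutes the summands $t_w\otimes M'$ transitively. So every coefficient of every element of $Z$ vanishes.

(b) For $a$ near $0$, the module $U_a$ has type $\nu+\operatorname{Re}a$, with the same $J$. An $S(V)$-linear section of $p:I'(U_a)\to U_a$ must land in $e_{\nu+\operatorname{Re}a}I'(U_a)$. By Lemma 1(b), there is exactly one such section $\sigma_a$, and it is $\mathbb H_J$-linear.

Thus $\sigma_a$ is the unique solution of the linear system
$$p\sigma=1,\qquad v\sigma=\sigma v\quad(v\text{ in a basis of }V),$$
whose coefficients are polynomial in $a$. Apply Cramer's rule to a maximal minor that is nonzero at $a=0$. It shows that $\sigma_a$ is rational in $a$ and regular at $0$.

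The defining relation gives $v(t_{s_\alpha}\alpha-k_\alpha)=(t_{s_\alpha}\alpha-k_\alpha)s_\alpha(v)$, so $v\tau=\tau\,d^{-1}(v)$. By (F1), modulo $\sum_{\ell(y)<\ell(d)}t_yS(V)$ we have
$$\tau\equiv t_d\prod_{i=1}^r s_{\alpha_1}\cdots s_{\alpha_{i-1}}(\alpha_i)=t_d\,q.$$
Hence, for generic $a$ near $0$, the map $u\mapsto\tau\otimes q^{-1}u$ is an $S(V)$-linear section of $p$, and so equals $\sigma_a$. As a rational function of $a$, the operator $\Delta_a$ is therefore the normalized map $h\otimes u\mapsto h\sigma_a(u)$. ∎

## 4. Self-duality

The formulas $v^\bullet=v$ and $t_w^\bullet=t_{w^{-1}}$ define a linear anti-involution of $\mathbb H$. It makes the dual space of a module $E$ into a module $E^\bullet$.

**Lemma 4.** *Every simple $\mathbb H$-module $X$ satisfies $X^\bullet\cong X$.*

*Proof.* Simple modules are determined by their characters. So it suffices to show that
$$D(h)=\operatorname{tr}_X(h)-\operatorname{tr}_X(h^\bullet)$$
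vanishes. This functional kills commutators and satisfies $D(h^\bullet)=-D(h)$.

Suppose $D\neq0$, and let $n$ be the least filtration degree on which it is nonzero. Then $D$ induces a nonzero functional $\bar D$ on the degree $n$ part of $\mathbb C[W]\ltimes S(V)$, with the same two properties.

In this algebra, for $g\in S(V)$ and $v\in V$,
$$t_w\,g\cdot(v-w^{-1}(v))=[t_wg,\,v].$$
Also $V=V^w\oplus(1-w^{-1})V$, where $V^w$ is the fixed space of $w$. Hence $\bar D(t_wf)\ne0$ for some $w\in W$ and some $f\in S^n(V^w)$.

The pointwise stabilizer of $V^w$ is a reflection group containing $w$. By (F3), it contains an element $y$ with $ywy^{-1}=w^{-1}$. Both $t_w$ and $t_y$ commute with $f$ in $\mathbb C[W]\ltimes S(V)$, so
$$(t_wf)^\bullet=t_{w^{-1}}f=t_y(t_wf)t_y^{-1}.$$
Applying $\bar D$ gives $-\bar D(t_wf)=\bar D(t_wf)$, a contradiction. ∎

## 5. Proof of the theorem

**Parts (1) and (3).** In both cases $\nu_1\not\le\nu_2$, so $e_{\nu_1}Y=0$ by Lemma 1(c). Lemma 2(a) gives
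$$\operatorname{Ext}^1_{\mathbb H}(X,Y)\cong\operatorname{Hom}_{\mathbb H}(N(U_1),Y).$$
In case (3) we also have $\nu_2\not\le\nu_1$. Then $e_{\nu_2}$ kills $N(U_1)$ but not the simple module $Y$, so this space is zero.

**Part (2).** Dualizing extensions and using Lemma 4, we get
$$\operatorname{Ext}^1_{\mathbb H}(X,Y)\cong\operatorname{Ext}^1_{\mathbb H}(Y^\bullet,X^\bullet)\cong\operatorname{Ext}^1_{\mathbb H}(Y,X).$$
Now apply (1).

**Part (4).** The central subspace $V_J^\perp$ acts on $U_i$ by a character $\lambda_i$, so $U_i$ is simple over $\mathbb H_J^{ss}$. By hypothesis, any extension $0\to U_2\to M\to U_1\to0$ splits over $\mathbb H_J^{ss}$. In such a splitting $M=U_1\oplus U_2$, an element $v\in V_J^\perp$ acts by
$$\begin{pmatrix}\lambda_1(v)&0\\ c(v)&\lambda_2(v)\end{pmatrix},\qquad c(v)\in\operatorname{Hom}_{\mathbb H_J^{ss}}(U_1,U_2).$$

(a) Suppose $U_1\not\cong U_2$. If $\lambda_1\ne\lambda_2$, the eigenspaces of a central element split $M$. If $\lambda_1=\lambda_2$, then $c=0$ by Schur's lemma, and again $M$ splits. So $\operatorname{Ext}^1_{\mathbb H_J}(U_1,U_2)=0$, and Lemma 2(b) gives $\operatorname{Ext}^1_{\mathbb H}(X,Y)=0$.

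(b) Let $U_1=U_2=U$. By Schur's lemma, $c(v)$ is the scalar $\eta(v)$ for a unique $\eta\in\mathfrak a_J\cong(V_J^\perp)^*$. It does not depend on the splitting, because $c(v)$ is the map induced by $v-\lambda_1(v)$. So $M$ is the extension
$$M_\eta=U\otimes\mathbb C[z]/(z^2),$$
in which the action of each $v\in V$ is shifted by $z\eta(v)$. Baer sums add the blocks $c$. Hence $\eta\mapsto[M_\eta]$ is a linear isomorphism $\mathfrak a_J\to\operatorname{Ext}^1_{\mathbb H_J}(U,U)$. By Lemma 2(b),
$$\operatorname{Ext}^1_{\mathbb H}(X,X)\cong\{\eta\in\mathfrak a_J:\ \dim N(M_\eta)=2\dim N(U)\}. \tag{5.1}$$

Write $\Delta_{z\eta}=A+zB+O(z^2)$. By Lemma 3(b), the identities saying that $\Delta_{z\eta}$ is a normalized $\mathbb H$-map hold for all small $z$. So they hold modulo $z^2$, which says that $A+zB$ is a normalized map $I(M_\eta)\to I'(M_\eta)$. Lemma 3(a), applied to $A$ and to $A+zB$, gives
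$$N(U)=\ker A=\mathrm{JF}^1_\eta,\qquad N(M_\eta)=\{x+zy:\ Ax=0,\ Bx+Ay=0\}.$$
The map $x+zy\mapsto x$ on $N(M_\eta)$ has kernel $z\,\mathrm{JF}^1_\eta$. Its image is $\mathrm{JF}^2_\eta$ by definition. Therefore
$$\dim N(M_\eta)=\dim\mathrm{JF}^1_\eta+\dim\mathrm{JF}^2_\eta .$$
Since $\mathrm{JF}^2_\eta\subset\mathrm{JF}^1_\eta=N(U)$, the condition in (5.1) holds exactly when $\mathrm{JF}^1_\eta=\mathrm{JF}^2_\eta$. Thus $V^\perp_{\rm bad}(J,U)$ is a linear subspace of $\mathfrak a_J$, isomorphic to $\operatorname{Ext}^1_{\mathbb H}(X,X)$. ∎
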